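\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\calN}{\mathcal{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}

\title{The exact isogeny cutoff of a $p$-divisible group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf ABSTRACT.} Let $H$ be a $p$-divisible group over an algebraically closed field of characteristic $p>0$. We give a formula, valid for every $H$, for the least $m$ such that $H[p^m]$ determines $H$ up to isogeny. The same formula holds for $F$-crystals and for principally quasi-polarized groups. More generally, we find all finite subgroup schemes of $H$ that determine its isogeny class. We also identify, at every level, the part of the Newton polygon that truncations always determine.

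\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and integers $c,d\ge 1$, and put $r:=c+d$. Let $H$ denote a $p$-divisible group over $k$ with codimension $c$, dimension $d$, Newton polygon $\calN_H:[0,r]\to[0,d]$, and $a$-number $a_H$. Its {\it isogeny cutoff} $b_H$ is the least $m\ge1$ such that every $p$-divisible group $H'$ with $H'[p^m]\cong H[p^m]$ is isogenous to $H$. Its {\it minimal height} $q_H$ is the least $q\ge0$ such that some isogeny from $H$ to a minimal $p$-divisible group (in the sense of \cite{Oo2}) has kernel killed by $p^q$.

Nicole and Vasiu proved that the largest value of $b_H$ is $\lceil cd/r\rceil$, which settled a conjecture of Traverso, and that $b_H\le q_H+1$ (see \cite[Thm.~1.2 and Lem.~2.9]{NV}). Lau, Nicole, and Vasiu found the largest value in each isogeny class. It is $\calN_H(c)+1$ if $\calN_H$ has a breakpoint at $c$, it is $\lceil\calN_H(c)\rceil$ otherwise, and it is attained when $a_H\le1$ (see \cite[Thm.~1.2]{LNV}). Sharp bounds for supersingular unitary groups are given in \cite{A+}. The least level that determines $H$ up to {\it isomorphism} is known exactly, in terms of Vasiu's level torsion (see \cite{Va} and \cite{LNV}). For $b_H$ no general formula seems to have been known. Our first aim is to prove one.

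Let $W:=W(k)$, with Frobenius $\sigma$ and $p$-adic valuation $v$. Let $(M,\phi)$ be the contravariant Dieudonn\'e module of $H$ and let $\vartheta:=p\phi^{-1}$. For $x\in M[\frac1p]$ put $v(x):=\sup\{n\in\Z\mid x\in p^nM\}$. For a semilinear endomorphism $u$ of $M[\frac1p]$ put $v(u):=\min_{x\in M}v(u(x))$. Let $\pi_\alpha$ be the projector of $M[\frac1p]$ onto its isoclinic part of slope $\alpha$. We define
$$s_H:=\max_\alpha\bigl(-v(\pi_\alpha)\bigr),\qquad \delta_H:=\max_{\alpha,\ n\in\Z}\bigl(n\alpha-v(\phi^n\pi_\alpha)\bigr),$$
where $\alpha$ runs through the slopes of $H$. Thus $0\le s_H\le\delta_H$.

\begin{thm}\label{T1}
For every $H$ we have
$$b_H=\max\{s_H+1,\lceil\delta_H\rceil\}\qquad\text{and}\qquad q_H=\lfloor\delta_H\rfloor.$$
Hence $b_H=q_H$ if $\delta_H$ is an integer greater than $s_H$, and $b_H=q_H+1$ in all other cases. If $H$ is principally quasi-polarized, then $b_H$ is also the least $m\ge 1$ such that the quasi-polarized truncation of level $m$ determines $\calN_H$ among principally quasi-polarized groups.
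\end{thm}

Next we replace $H[p^m]$ by an arbitrary finite subgroup scheme $G$ of $H$. Let $\calC(G)$ be the class of $p$-divisible groups over $k$, of codimension $c$ and dimension $d$, into which $G$ embeds. We say that $G$ {\it determines the isogeny class of} $H$ if all members of $\calC(G)$ are isogenous to $H$. For $G=H[p^m]$ with $m\ge 1$, this means that $m\ge b_H$. For an irrational number $\lambda$ let $\pi_{<\lambda}:=\sum_{\alpha<\lambda}\pi_\alpha$ and $\pi_{>\lambda}:=1-\pi_{<\lambda}$. Let $\Lambda$ be the set of irrational numbers in $(0,1)$, and let
$$M^\flat:=\{x\in M[\tfrac1p]\mid v(\phi^n\pi_\alpha x)\ge n\alpha\text{ for all slopes }\alpha\text{ and all }n\in\Z\}.$$
This is a Dieudonn\'e submodule of $M$ of finite colength.

\begin{thm}\label{T2}
Let $G\subset H$ be a finite subgroup scheme, with Dieudonn\'e module $M/N$.

\smallskip
{\bf (a)} Among the Newton polygons of the members of $\calC(G)$, there is one that lies on or below all the others. It is $\calN_H$ if and only if $N\subseteq M^\flat$.

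\smallskip
{\bf (b)} The group $G$ determines the isogeny class of $H$ if and only if the following two conditions hold:

\smallskip
{\bf (i)} $N\subseteq M^\flat$;

{\bf (ii)} for each $\lambda\in\Lambda$, we have $\pi_{<\lambda}(N)\subseteq pM$ or $\pi_{>\lambda}(N)\subseteq pM$.
\end{thm}

For $G=H[p]$, the existence of a lowest polygon is due to Harashita \cite{Ha}.

Our last two results strengthen the uniform bound of \cite{NV}. Let $\Sigma$ be a non-empty set of pairs $(i,j)$ of non-negative integers. Let $H[\Sigma]$ be the intersection of the kernels of the isogenies $F^iV^j$ for $(i,j)\in\Sigma$, where $F$ and $V$ are Frobenius and Verschiebung. For a Newton polygon $\calN$, let $\calN^\Sigma$ be the lower convex hull of $\calN$ and of the points $(c-i+j,j)$ with $(i,j)\in\Sigma$, $i\le c$, and $j\le d$.

\begin{thm}\label{T3}
For groups $H,H'$ of codimension $c$ and dimension $d$ the following hold.

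\smallskip
{\bf (a)} If $H[\Sigma]\cong H'[\Sigma]$, then $\calN_H^\Sigma=\calN_{H'}^\Sigma$. Conversely, every isogeny invariant of such groups that depends only on $H[\Sigma]$ is a function of $\calN_H^\Sigma$.

\smallskip
{\bf (b)} The relation $H[\Sigma]\cong H'[\Sigma]$ always implies that $H$ and $H'$ are isogenous if and only if $\frac ic+\frac jd\ge1$ for all $(i,j)\in\Sigma$.
\end{thm}

For $\Sigma=\{(m,m)\}$, part (b) is \cite[Thm.~1.2]{NV}. Part (a) then says that $H[p^m]$ determines the lower convex hull of $\calN_H$ and $(c,m)$ for {\it every} $m$; this contains the upper bound of \cite{LNV}.

Let $p^{o_H}$ be the least order of a subgroup scheme that determines the isogeny class of $H$. Let $\kappa(\calN)$ be the number of lattice points that lie strictly below $\calN$ and on or above the ordinary polygon $t\mapsto\max\{0,t-c\}$. For a slope $\alpha$ of $\calN$, let $\epsilon_\alpha$ be its multiplicity if $\alpha\in\{0,1\}$, and let $\epsilon_\alpha:=1$ otherwise. Put $o(\calN):=\kappa(\calN)+\sum_\alpha\epsilon_\alpha-\max_\alpha\epsilon_\alpha$.

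\begin{thm}\label{T4}
We have $o_H\le o(\calN_H)$, with equality if $a_H\le1$. The largest value of $o_H$ is $\frac12\bigl(cd+c+d-\gcd(c,d)\bigr)$.
\end{thm}

By comparison, the truncation of level $\lceil cd/r\rceil$ has order at least $p^{cd}$.

Section 2 expresses the Newton polygon as the valuation of a determinant over a division ring and computes the corresponding resolvent. The valuations we use occur already in \cite{LNV}. The idea of measuring the stability of a spectrum by the norm of a resolvent, and of testing it by perturbations of rank one, is borrowed from the theory of pseudospectra (see \cite{TE}). Theorem \ref{T1} and its extension to $F$-crystals are proved in Section 3, Theorem \ref{T2} in Section 4, and Theorems \ref{T3} and \ref{T4} in Section 5.

\section{The resolvent of Frobenius}

In this Section $(M,\phi)$ may be any $F$-crystal over $k$, i.e., a free $W$-module of rank $r$ with an injective $\sigma$-linear endomorphism. We define its Newton polygon $\calN$, the projectors, the module $M^\flat$, and the numbers $s$ and $\delta$ as in Section 1. By the Dieudonn\'e--Manin classification, the part of slope $\alpha=e/h$ has a basis fixed by $p^{-e}\phi^h$. Hence the numbers $v(\phi^n\pi_\alpha)-n\alpha\in\frac1h\Z$ are bounded for $n\in\Z$, and $\delta$ is well defined.

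\begin{dfn}
Let $\lambda$ be an irrational number. Let $K_\lambda$ be the ring of series $\sum_{n\in\Z}a_nF^n$ such that $a_n\in W[\frac1p]$ and $v(a_n)+n\lambda\to\infty$ as $|n|\to\infty$, with the rule $Fa=\sigma(a)F$. Put
$$v_\lambda\Bigl(\sum_n a_nF^n\Bigr):=\min_n\,(v(a_n)+n\lambda).$$
\end{dfn}

As $\lambda$ is irrational, a non-zero series has exactly one term of least valuation. Thus $v_\lambda$ is a valuation. The ring $K_\lambda$ is complete for it, and the geometric series shows that $K_\lambda$ is a division ring. Let $O_\lambda$ be its valuation ring. The residue field is $k$, and the residue $\bar w$ of $w=\sum a_nF^n\in O_\lambda$ is $a_0$ modulo $p$.

Let $\Delta_\lambda:GL_n(K_\lambda)\to\mathbb R$ be the composite of the Dieudonn\'e determinant \cite{Di} with $v_\lambda$. It is a homomorphism, and on a triangular matrix it is the sum of the valuations of the diagonal entries. In particular it is defined on automorphisms of finite dimensional left $K_\lambda$-vector spaces. We give it the value $\infty$ on singular matrices. A {\it lattice} in such a vector space is a finitely generated $O_\lambda$-submodule that spans it.

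\begin{fact}\label{F}
{\bf (a)} Lattices are free. If $L'\subseteq L$ are lattices, then there exist a basis $(z_i)$ of $L$ and elements $u_i\in O_\lambda$ such that $(u_iz_i)$ is a basis of $L'$.

\smallskip
{\bf (b)} If a square matrix $X$ has entries in $O_\lambda$, then $\Delta_\lambda(X)\ge0$, with equality if and only if its reduction $\bar X$ is invertible.

\smallskip
{\bf (c)} For matrices $X$ and $Y$ of sizes $n\times n'$ and $n'\times n$, we have $\Delta_\lambda(1-XY)=\Delta_\lambda(1-YX)$.
\end{fact}

\begin{proof}
By pivoting on an entry of least valuation, every matrix can be made diagonal through permutations and elementary row and column operations over $O_\lambda$. This gives (a) and (b). For (c), bring $\left(\begin{smallmatrix}1&X\\Y&1\end{smallmatrix}\right)$ into block triangular form in the two possible ways.
\end{proof}

For two lattices, let $[L:L']$ be the value of $\Delta_\lambda$ on a matrix that expresses a basis of $L'$ in a basis of $L$. This index is additive, and it is non-negative if $L'\subseteq L$.

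Let $E_\lambda:=K_\lambda\otimes_WM$. Its elements are the series $\sum_nF^{-n}\otimes y_n$ with $y_n\in M[\frac1p]$ and $v(y_n)-n\lambda\to\infty$. We define $v_\lambda$ of such a series to be $\min_n(v(y_n)-n\lambda)$; this is the least valuation of its coordinates in a basis of $M$. The rule
$$\Phi(w\otimes x):=wF^{-1}\otimes\phi(x)$$
defines a $K_\lambda$-{\it linear} endomorphism $\Phi$ of $E_\lambda$. Put $\gamma_n:=\phi^n\pi_{>\lambda}$ for $n\ge0$ and $\gamma_n:=-\phi^n\pi_{<\lambda}$ for $n<0$.

\begin{lem}\label{Lres}
The map $1-\Phi$ is invertible. For $x\in M$ we have
\begin{equation}\label{res}
(1-\Phi)^{-1}(1\otimes x)=\sum_{n\in\Z}F^{-n}\otimes\gamma_n(x).
\end{equation}
Moreover,
\begin{equation}\label{det}
\Delta_\lambda(1-\Phi)=\min_{t\in[0,r]}(\calN(t)-\lambda t).
\end{equation}
\end{lem}

\begin{proof}
The series converges because $v(\phi^n\pi_\alpha)-n\lambda$ differs from $n(\alpha-\lambda)$ by a bounded amount. The map $\gamma_n-\phi\gamma_{n-1}$ is the identity for $n=0$ and is zero otherwise. So $1-\Phi$ sends the series to $1\otimes x$. Thus $1-\Phi$ is surjective, hence invertible, and \eqref{res} holds.

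The right side of \eqref{det} is the sum of $\min\{0,\alpha-\lambda\}$ over all slopes, counted with multiplicities. Hence it suffices to treat a simple isocrystal, with a basis $x,\phi(x),\ldots,\phi^{h-1}(x)$ such that $\phi^h(x)=p^ex$. The vectors $z_i:=\Phi^i(1\otimes x)$ with $0\le i<h$ form a basis, and $z_h=p^eF^{-h}z_0$. Their images under $1-\Phi$ are the $z_i-z_{i+1}$, whose sum is $(1-p^eF^{-h})z_0$. Replacing the last image by this sum, we get
$$\Delta_\lambda(1-\Phi)=v_\lambda(1-p^eF^{-h})=\min\{0,e-h\lambda\}.\qedhere$$
\end{proof}

By convexity, the numbers \eqref{det} for irrational $\lambda$ determine $\calN$. For $x\in M[\frac1p]$ put
$$\omega_\lambda(x):=\min_{n\ge0}\ \min\{v(\phi^n\pi_{>\lambda}x)-n\lambda,\ v(\phi^{-n}\pi_{<\lambda}x)+n\lambda\}.$$

\begin{lem}\label{Lflat}
{\bf (a)} We have $x\in M^\flat$ if and only if $\omega_\lambda(x)\ge0$ for all irrational $\lambda$. If $M$ is a Dieudonn\'e module and $x\in M$, then it suffices to take $\lambda\in\Lambda$.

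\smallskip
{\bf (b)} An integer $m$ satisfies $m\ge\max\{s+1,\lceil\delta\rceil\}$ if and only if $\omega_\lambda(x)>-m$ for all $x\in M$ and all irrational $\lambda$.
\end{lem}

\begin{proof}
If $x\in M^\flat$, then $\omega_\lambda(x)\ge0$ follows by summing over the slopes. For the converse, choose irrational numbers $\lambda<\alpha<\lambda'$ such that $\alpha$ is the only slope between them. Then
\begin{equation}\label{proj}
\pi_\alpha=\pi_{>\lambda}-\pi_{>\lambda'}=\pi_{<\lambda'}-\pi_{<\lambda}.
\end{equation}
So for $n\ge0$ we have $v(\phi^n\pi_\alpha x)\ge n\lambda$ and $v(\phi^{-n}\pi_\alpha x)\ge-n\lambda'$. Letting $\lambda$ and $\lambda'$ tend to $\alpha$, we get $x\in M^\flat$. For $x$ in a Dieudonn\'e module and $n\ge 0$ we have $v(\phi^nx)\ge0$ and $v(\phi^{-n}x)\ge-n$. Hence $\omega_\lambda(x)\ge0$ is automatic for $\lambda\notin[0,1]$. This proves (a).

The inequality $m\ge\delta$ means that $p^mM\subseteq M^\flat$. By (a) it is equivalent to $\omega_\lambda(x)\ge-m$ for all $x\in M$ and all $\lambda$. The terms with $n>0$ in the definition of $\omega_\lambda(x)$ are never integers. By \eqref{proj}, the terms with $n=0$ exceed $-m$ for all $x\in M$ and all $\lambda$ if and only if $m>s$. This proves (b).
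\end{proof}

\section{The proof of Theorem \ref{T1}}

We first prove the formula for arbitrary $F$-crystals.

\begin{thm}\label{Tcrys}
Let $(M,\phi)$ be an $F$-crystal over $k$ and let $m\ge1$ be an integer. The following two statements are equivalent:

\smallskip
{\bf (i)} $m\ge\max\{s+1,\lceil\delta\rceil\}$;

{\bf (ii)} for every $g\in GL(M)$ congruent to $1$ modulo $p^m$, the $F$-crystals $(M,g\phi)$ and $(M,\phi)$ have the same Newton polygon.

\smallskip\noindent
If $M$ carries a perfect alternating form $\langle\,,\rangle$, then they are also equivalent to:

\smallskip
{\bf (iii)} the assertion of (ii) holds for all those $g$ that preserve $\langle\,,\rangle$.
\end{thm}

\begin{proof}
We extend $W$-linear maps on $M$ to $K_\lambda$-linear maps on $E_\lambda$. Let $\Gamma_\lambda:=\Phi(1-\Phi)^{-1}$. The operator attached to $g\phi$ is $g\Phi$, and $1-g\Phi=(1-(g-1)\Gamma_\lambda)(1-\Phi)$. By \eqref{det}, the Newton polygons of $g\phi$ and $\phi$ agree if and only if
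\begin{equation}\label{test}
\Delta_\lambda(1-(g-1)\Gamma_\lambda)=0\quad\text{for all irrational }\lambda.
\end{equation}
By \eqref{res} we have
$$\Gamma_\lambda(1\otimes x)=\sum_{n\ge1}F^{-n}\otimes\phi^n\pi_{>\lambda}x-\sum_{n\le0}F^{-n}\otimes\phi^n\pi_{<\lambda}x.$$
The valuation of this series is the minimum of the terms that define $\omega_\lambda(x)$, with $v(\pi_{>\lambda}x)$ omitted. As $\pi_{>\lambda}x=x-\pi_{<\lambda}x$ and $m\ge1$, Lemma \ref{Lflat} (b) shows that (i) is equivalent to
\begin{equation}\label{small}
v_\lambda(\Gamma_\lambda(1\otimes x))>-m\quad\text{for all }x\in M\text{ and all irrational }\lambda.
\end{equation}
If \eqref{small} holds and $g\equiv1$ modulo $p^m$, then the matrix of $(g-1)\Gamma_\lambda$ in a basis of $M$ has entries of positive valuation. So \eqref{test} holds by Fact \ref{F} (b). Thus (i) implies (ii), and (ii) trivially implies (iii).

Let $u\in M$, let $\xi:M\to W$ be linear, and for $t\in W$ put $g_t(x):=x+p^mt\xi(x)u$. Let $w:=p^m\xi(\Gamma_\lambda(1\otimes u))\in K_\lambda$. By Fact \ref{F} (c), the left side of \eqref{test} for $g_t$ is $v_\lambda(1-wt)$. If $v_\lambda(w)<0$, this is negative for $t=1$. If $v_\lambda(w)=0$, it is positive when $t$ lifts $\bar w^{-1}$. Hence
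\begin{equation}\label{rankone}
\text{if all the }g_t\text{ satisfy \eqref{test}, then }v_\lambda\bigl(\xi(\Gamma_\lambda(1\otimes u))\bigr)>-m.
\end{equation}
Varying $u$ and $\xi$, we see that (ii) implies \eqref{small} and therefore (i).

Finally, assume that (iii) holds and that \eqref{small} fails for some $\lambda$. Write the least value of $v_\lambda(\Gamma_\lambda(1\otimes x))$ on $M$ as $j-n\lambda\le-m$, with $j,n\in\Z$. The term of $\Gamma_\lambda(1\otimes x)$ of index $n$ is $p^jF^{-n}\otimes\theta(x)$, where $\theta:M\to M$ is $\sigma^n$-linear and non-zero modulo $p$. All the other terms have valuation greater than $j-n\lambda$. Let $\beta(x,y)\in k$ be the reduction of $\langle\theta(x),y\rangle$; it is not identically zero.

For $\xi=\langle\,\cdot\,,u\rangle$ the maps $g_t$ are symplectic transvections. So \eqref{rankone} gives $\beta(u,u)=0$ for all $u\in M$, and hence $\beta(x,y)=-\beta(y,x)$. Thus $\beta$ is both linear and $\sigma^n$-linear in $x$. This forces $n=0$, and so $-j\ge m$. Choose $u_1,u_2\in M$ with $\beta(u_1,u_2)=1$. Let $g$ be the product of the two transvections
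$$x\mapsto x-p^{-j}\langle x,u_1\rangle u_1\qquad\text{and}\qquad x\mapsto x+p^{-j}\langle x,u_2\rangle u_2.$$
Then $g$ is symplectic and is congruent to $1$ modulo $p^m$. The map $(g-1)\Gamma_\lambda$ preserves $O_\lambda\otimes_WM$, and its reduction is the endomorphism
$$x\mapsto-\beta(x,u_1)u_1+\beta(x,u_2)u_2$$
of $M/pM$. This fixes the non-zero class of $u_1+u_2$. By Fact \ref{F} (b), the condition \eqref{test} fails for $g$, which contradicts (iii).
\end{proof}

Recall that a Dieudonn\'e module is minimal if it is a direct sum of modules of the following kind. For coprime integers $0\le e\le h$, one takes a basis $z_0,\ldots,z_{h-1}$ and puts $z_{l+h}:=pz_l$ and $\phi(z_l):=z_{l+e}$ for $l\ge0$. The next Lemma reformulates the known description of the largest minimal submodule (cf.\ \cite{Yu} and \cite{LNV}); we include a proof.

\begin{lem}\label{Lq}
We have $q_H=\lfloor\delta_H\rfloor$.
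\end{lem}

\begin{proof}
Put $\tau_{\alpha,n}:=p^{-\lfloor n\alpha\rfloor}\phi^n\pi_\alpha$. A minimal Dieudonn\'e lattice in $M[\frac1p]$ is visibly stable under all the $\tau_{\alpha,n}$.

Conversely, let $L$ be a $W$-lattice stable under them. It is the direct sum of the $L_\alpha:=\pi_\alpha L$. Write $\alpha=e/h$ in lowest terms, and choose integers $n,n'$ with $ne-n'h=1$. Then $\tau:=p^{-e}\phi^h$ is bijective on $L_\alpha$, so its fixed vectors span $L_\alpha$. The map $\Pi:=p^{-n'}\phi^n$ preserves $L_\alpha$, and we have $\Pi^h=p\tau^n$ and $\Pi^e=\phi\tau^{n'}$. Choose $\tau$-fixed vectors $z$ that lift a basis of $L_\alpha/\Pi L_\alpha$. The vectors $z_l:=\Pi^l(z)$ with $0\le l<h$ form a basis of $L_\alpha$, and they exhibit $L_\alpha$ as a minimal module.

Let $L$ be the lattice of all $x$ such that $\tau_{\alpha,n}(x)\in M$ for all $\alpha$ and $n$. As the floor function is superadditive, $L$ is stable under all the $\tau_{\alpha,n}$. Hence it is the largest minimal Dieudonn\'e lattice in $M$. So $q_H$ is the least $q$ with $p^qM\subseteq L$. This is $\max_{\alpha,n}(\lfloor n\alpha\rfloor-v(\phi^n\pi_\alpha))=\lfloor\delta_H\rfloor$.
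\end{proof}

\subsection*{End of the proof of Theorem \ref{T1}}
By \cite[Lem.~2.8]{NV}, the number $b_H$ is the least $m\ge1$ for which statement (ii) of Theorem \ref{Tcrys} holds. This gives the formula for $b_H$. Its comparison with $q_H$ follows from Lemma \ref{Lq}, because $s_H$ is an integer and $s_H\le\delta_H$.

A principal quasi-polarization is given by a perfect alternating form on $M$ such that $\langle\phi x,\phi y\rangle=p\sigma(\langle x,y\rangle)$. Suppose that $g$ preserves this form and is congruent to $1$ modulo $p^m$. Then $(M,g\phi,\vartheta g^{-1},\langle\,,\rangle)$ is again principally quasi-polarized, and it agrees with $(M,\phi,\vartheta,\langle\,,\rangle)$ modulo $p^m$. If $1\le m<b_H$, then by Theorem \ref{Tcrys} some such $g$ changes the Newton polygon. If $m\ge b_H$, then $H[p^m]$ alone determines it. \qed

\begin{exa}
Both $s$ and $\delta$ of a direct sum are the maxima of their values on the summands. Hence $b_{H_1\times H_2}=\max\{b_{H_1},b_{H_2}\}$. Also, $H[p]$ determines the isogeny class of $H$ if and only if $H$ is a product of isoclinic groups and, on the factor of each slope $\alpha$, we have $v(\phi^n)\ge n\alpha-1$ for all $n\in\Z$.
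\end{exa}

\begin{exa}
Let $\eta_1\cdots\eta_r$ be a word with $c$ letters $0$ and $d$ letters $1$. Let $M$ have a basis $(z_l)_{l\in\Z/r\Z}$ with $\phi(z_l)=p^{\eta_l}z_{l+1}$. Then $H$ is isoclinic of slope $d/r$. The number $\delta_H$ is the difference between the largest and the smallest of the numbers $\eta_1+\cdots+\eta_l-ld/r$, and $b_H=\lceil\delta_H\rceil$. The word $0\cdots01\cdots1$ gives $\delta_H=cd/r$; this is the group of \cite[Exa.~3.2]{NV}. The words $00110011$ and $00011101$ give $\delta_H=1$ and $\delta_H=\frac32$. These two groups have the same Newton polygon, $a$-number, and minimal height, but their isogeny cutoffs are $1$ and $2$.
\end{exa}

\section{The proof of Theorem \ref{T2}}

From now on $(M,\phi)$ is the Dieudonn\'e module of $H$ and $\lambda\in\Lambda$. For a Newton polygon $\calN:[0,r]\to[0,d]$ put
$$\calN^*(\lambda):=c\lambda+\min_{t\in[0,r]}(\calN(t)-\lambda t).$$
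As all slopes lie in $[0,1]$, we have $\calN_1\le\calN_2$ on $[0,r]$ if and only if $\calN_1^*\le\calN_2^*$ on $\Lambda$.

The Dieudonn\'e ring $D:=W[F,V]$, with $V=pF^{-1}$, is a subring of $O_\lambda$. Let $P:=D\otimes_WM\subset E_\lambda$, and let $R$ be the kernel of the natural $D$-linear map $P\to M$. For a submodule of $P$, a subscript $\lambda$ will denote its $O_\lambda$-span in $E_\lambda$.

Choose a basis $e_1,\ldots,e_r$ of $M$ such that $pe_1,\ldots,pe_c,e_{c+1},\ldots,e_r$ is a basis of $\vartheta M$. Then there is a basis $f_1,\ldots,f_r$ of $M$ with $\phi(e_i)=f_i$ for $i\le c$ and $\phi(e_i)=pf_i$ for $i>c$. Let $(e_i^*)$ and $(f_i^*)$ be the dual bases. Put
$$\rho_i:=\begin{cases}F\otimes e_i-1\otimes f_i=(1-\Phi)(F\otimes e_i)&\text{if }i\le c,\\ 1\otimes e_i-V\otimes f_i=(1-\Phi)(1\otimes e_i)&\text{if }i>c.\end{cases}$$
The $D$-span of the $\rho_i$ lies in $R$. It contains all the $F\otimes e_i-1\otimes\phi(e_i)$ and $V\otimes f_i-1\otimes\vartheta(f_i)$. Thus its sum with $1\otimes M$ is $P$, and so it equals $R$. By Lemma \ref{Lres}, the $\rho_i$ form a basis of the lattice $R_\lambda$ and we have
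\begin{equation}\label{index}
[P_\lambda:R_\lambda]=c\lambda+\Delta_\lambda(1-\Phi)=\calN_H^*(\lambda).
\end{equation}
For $x\in M$, we define $w_{i,\lambda}(x)\in K_\lambda$ by $1\otimes x=\sum_iw_{i,\lambda}(x)\rho_i$.

\begin{lem}\label{Lw}
Let $x\in M$.

\smallskip
{\bf (a)} We have $x\in M^\flat$ if and only if $1\otimes x\in R_\lambda$ for all $\lambda\in\Lambda$.

\smallskip
{\bf (b)} Let $x\in M^\flat$. The residue of $w_{i,\lambda}(x)$ is that of $-f_i^*(\pi_{<\lambda}x)$ if $i\le c$, and that of $e_i^*(\pi_{>\lambda}x)$ if $i>c$. The first $c$ residues all vanish if and only if $\pi_{<\lambda}x\in pM$. The last $d$ all vanish if and only if $\pi_{>\lambda}x\in pM$.
\end{lem}

\begin{proof}
Formula \eqref{res} gives
\begin{equation}\label{w}
w_{i,\lambda}(x)=\begin{cases}\sum_nF^{-n-1}\sigma(e_i^*(\gamma_nx))&\text{if }i\le c,\\ \sum_nF^{-n}e_i^*(\gamma_nx)&\text{if }i>c.\end{cases}
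\end{equation}
Fix $n$ and let $y:=\gamma_nx$. Let $A$ and $B$ be the least valuations of the $e_i^*(y)$ for $i\le c$ and for $i>c$, respectively. Then $v(y)=\min\{A,B\}$ and $v(\phi y)=\min\{A,B+1\}$. As $0<\lambda<1$, we get
$$\min\{A-(n+1)\lambda,\ B-n\lambda\}=\min\{v(y)-n\lambda,\ v(\phi y)-(n+1)\lambda\}.$$
We have $\phi\gamma_n=\gamma_{n+1}$ for $n\ne-1$, and $\phi\gamma_{-1}=-\pi_{<\lambda}$. Taking the minimum over $n$, we obtain $\min_iv_\lambda(w_{i,\lambda}(x))=\omega_\lambda(x)$. So (a) follows from Lemma \ref{Lflat} (a).

The residues are read off from the constant terms of \eqref{w}, because $\sigma\circ e_i^*=f_i^*\circ\phi$ for $i\le c$. From $\omega_\lambda(x)\ge0$ we get $v(\phi^{-1}\pi_{<\lambda}x)>-1$ and $v(\phi\pi_{>\lambda}x)>0$. Hence $\pi_{<\lambda}x\in\phi M$ and $\pi_{>\lambda}x\in\vartheta M$. So $p$ divides $f_i^*(\pi_{<\lambda}x)$ for $i>c$ and $e_i^*(\pi_{>\lambda}x)$ for $i\le c$. This proves the last two assertions.
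\end{proof}

Let $G\subset H$ have Dieudonn\'e module $Q=M/N$. The kernel of $P\to Q$ is $S:=R+(1\otimes N)$. Put
$$\ell_G(\lambda):=[P_\lambda:S_\lambda].$$

\begin{lem}\label{Lcompare}
Let $H'\in\calC(G)$ and fix an embedding $G\subset H'$. The Dieudonn\'e module of $H'$ can be written as $(M,\phi')$ in such a way that its map to $Q$ is the given map $M\to Q$. The kernel $R'$ of $P\to(M,\phi')$ is then contained in $S$. The function $\ell_G$ is the same whether it is computed from $H$ or from $H'$, and $\calN_{H'}^*\ge\ell_G$.
\end{lem}

\begin{proof}
Fix a minimal set of generators of the $W$-module $Q$. In any finite free $W$-module that maps onto $Q$, lifts of these generators can be completed to a basis by elements of the kernel. As $H$ and $H'$ have the same height, this gives the first assertion. The $D$-linear map $P\to Q$ is determined by $M\to Q$. Hence $S$ is the same for $H'$ as for $H$, and $R'\subseteq S$. By \eqref{index} we have $\calN_{H'}^*(\lambda)=\ell_G(\lambda)+[S_\lambda:R'_\lambda]\ge\ell_G(\lambda)$.
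\end{proof}

Given $x\in N$, we call $t=(t_1,\ldots,t_r)\in W^r$ {\it admissible} if the two elements $1+\sum_{i\le c}t_if_i^*(x)$ and $1-\sum_{i>c}t_ie_i^*(x)$ of $W$ are units.

\begin{lem}\label{Ldeform}
Let $x\in N$ and let $t$ be admissible. There exists $H'\in\calC(G)$ such that for all $\lambda\in\Lambda$ we have
$$\calN_{H'}^*(\lambda)=\calN_H^*(\lambda)+v_\lambda\Bigl(1-\sum_{i=1}^rw_{i,\lambda}(x)t_i\Bigr).$$
\end{lem}

\begin{proof}
Put $(e_i',f_i'):=(e_i,f_i+t_ix)$ for $i\le c$ and $(e_i',f_i'):=(e_i-t_ix,f_i)$ for $i>c$. Admissibility says that $(e_i')$ and $(f_i')$ are bases of $M$. Define $\phi'$ by $\phi'(e_i')=f_i'$ for $i\le c$ and $\phi'(e_i')=pf_i'$ for $i>c$. Then $(M,\phi')$ is the Dieudonn\'e module of a group $H'$ of codimension $c$ and dimension $d$. Its module of relations $R'$ is generated by the elements
$$\rho_i'=\rho_i-t_i\otimes x=\rho_i-\sum_jt_iw_{j,\lambda}(x)\rho_j.$$
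These lie in $S$. So $P/R'$ maps onto $Q$, and $H'\in\calC(G)$. The formula follows from \eqref{index} and Fact \ref{F} (c).
\end{proof}

\subsection*{Proof of Theorem \ref{T2} (a)}
If $N\subseteq M^\flat$, then $S_\lambda=R_\lambda$ for all $\lambda\in\Lambda$, cf.\ Lemma \ref{Lw} (a). So $\calN_H^*=\ell_G$. By Lemma \ref{Lcompare}, the polygon $\calN_H$ lies on or below the polygon of every member of $\calC(G)$.

Suppose instead that there exists $x\in N\setminus M^\flat$. Then $v_{\lambda_0}(w_{i,\lambda_0}(x))<0$ for some $i$ and some $\lambda_0\in\Lambda$. Take $t_j=0$ for $j\ne i$, and let $t_i$ be a unit. The formal series $w_{i,\lambda}(x)$ depends on $\lambda$ only through $\pi_{<\lambda}$. So its constant term $a_0$ takes only finitely many values as $\lambda$ varies. The inequality $v_\lambda(1-w_{i,\lambda}(x)t_i)>0$ forces $a_0t_i\in1+pW$. Hence, if $t_i$ avoids finitely many classes modulo $p$, then $t$ is admissible and $v_\lambda(1-w_{i,\lambda}(x)t_i)\le0$ for all $\lambda\in\Lambda$. The inequality is strict at $\lambda_0$. Lemma \ref{Ldeform} gives $H'\in\calC(G)$ with $\calN_{H'}\le\calN_H$ and $\calN_{H'}\ne\calN_H$.

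There are finitely many Newton polygons, so some member of $\calC(G)$ has a polygon that is minimal among those which occur. The last two paragraphs, applied to this member, show that its polygon lies on or below all the others. \qed

\subsection*{Proof of Theorem \ref{T2} (b)}
By part (a), condition (i) is necessary. We assume it from now on.

Suppose that (ii) fails at $\lambda$. A group is not the union of two proper subgroups, so there exists $x\in N$ such that neither $\pi_{<\lambda}x$ nor $\pi_{>\lambda}x$ lies in $pM$. Let $\bar w_i$ be the residue of $w_{i,\lambda}(x)$. By Lemma \ref{Lw} (b), the equation $\sum_i\bar w_i\bar t_i=1$ involves an index $i\le c$ as well as an index $i>c$. The reductions of the non-admissible $t$ form a union of at most two affine hyperplanes of $k^r$, each of which involves only one of these two ranges of indices. As $k$ is infinite, the equation has an admissible solution. Lemma \ref{Ldeform} then gives $H'\in\calC(G)$ with $\calN_{H'}^*(\lambda)>\calN_H^*(\lambda)$. Thus (ii) is necessary.

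Suppose now that (ii) holds. Let $H'\in\calC(G)$ and let $R'\subseteq S$ be as in Lemma \ref{Lcompare}. Write the $r$ generators of $R'$ as
$$\rho_i'=\sum_ju_{ij}\rho_j+1\otimes x_i,\qquad\text{with }u_{ij}\in D\text{ and }x_i\in N.$$
By (i), the matrix $X_\lambda:=(u_{ij}+w_{j,\lambda}(x_i))$ has entries in $O_\lambda$. By \eqref{index} we have
$$\calN_{H'}^*(\lambda)-\calN_H^*(\lambda)=\Delta_\lambda(X_\lambda)\ge0.$$
It suffices to show that $\bar X_\lambda$ is invertible for each $\lambda\in\Lambda$. Note that the residues of the $u_{ij}$ do not depend on $\lambda$. Note also that $\pi_0$ and $\pi_1$ (which may be zero) preserve $M$, because the \'etale and multiplicative parts of $H$ split off.

Assume first that $\pi_{<\lambda}(N)\subseteq pM$. Choose $\lambda'\in\Lambda$ smaller than all positive slopes of $H$ and $H'$. Then $\pi_{<\lambda'}=\pi_0=\pi_0\pi_{<\lambda}$ also maps $N$ into $pM$. Hence $\bar X_\lambda=\bar X_{\lambda'}$, cf.\ Lemma \ref{Lw} (b). Let $h_0$ and $h_0'$ be the multiplicities of the slope $0$ for $H$ and $H'$. The module $\pi_0M/p\pi_0M$ has dimension $h_0$, and Frobenius is bijective on it. It is a quotient of $Q$ and therefore of $(M,\phi')$. So $h_0'\ge h_0$, and
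$$\Delta_{\lambda'}(X_{\lambda'})=(c-h_0')\lambda'-(c-h_0)\lambda'\le0.$$
By Fact \ref{F} (b), the matrix $\bar X_{\lambda'}=\bar X_\lambda$ is invertible.

Assume next that $\pi_{>\lambda}(N)\subseteq pM$. Choose $\lambda'\in\Lambda$ greater than all slopes of $H$ and $H'$ other than $1$. Then $\pi_{>\lambda'}=\pi_1=\pi_1\pi_{>\lambda}$ maps $N$ into $pM$, and again $\bar X_\lambda=\bar X_{\lambda'}$. As Verschiebung is bijective on the quotient $\pi_1M/p\pi_1M$ of $Q$, the multiplicities of the slope $1$ satisfy $h_1'\ge h_1$. So $\Delta_{\lambda'}(X_{\lambda'})=(h_1-h_1')(1-\lambda')\le0$, and $\bar X_\lambda$ is invertible. \qed

\begin{exa}
If $H$ is isoclinic, then (ii) is automatic. So there is a unique smallest subgroup scheme that determines the isogeny class of $H$, and its Dieudonn\'e module is $M/M^\flat$. If $H$ is ordinary, then (i) is automatic. In this case $G$ determines the isogeny class of $H$ if and only if it contains $(\Z/p\Z)^c$ or $\mu_p^d$.
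\end{exa}

\section{The proofs of Theorems \ref{T3} and \ref{T4}}

We attach to the monomial $F^iV^j$ the point $(c-i+j,j)$. The line of slope $\lambda$ through this point takes at $c$ the value $i\lambda+j(1-\lambda)=v_\lambda(F^iV^j)$. The supporting line of $\calN$ of slope $\lambda$ takes at $c$ the value $\calN^*(\lambda)\le\min\{c\lambda,d(1-\lambda)\}$. Let
$$T(\calN):=\{(i,j)\in\Z_{\ge0}^2\mid v_\lambda(F^iV^j)<\calN^*(\lambda)\text{ for some }\lambda\in\Lambda\}.$$
Its elements satisfy $i<c$ and $j<d$, and they correspond bijectively to the lattice points counted by $\kappa(\calN)$. For the straight polygon $\calN_0(t):=dt/r$, the set $T(\calN_0)$ is defined by $\frac ic+\frac jd<1$. By the central symmetry of the rectangle $[0,c]\times[0,d]$, we get
\begin{equation}\label{count}
\kappa(\calN_0)=\tfrac12\bigl(cd+c+d-\gcd(c,d)\bigr).
\end{equation}

\subsection*{Proof of Theorem \ref{T3}}
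Let $I$ be the two-sided ideal of $D$ generated by the $F^iV^j$ with $(i,j)\in\Sigma$, and let $\mu(\lambda)$ be the least valuation of these monomials. The preceding paragraph shows that $(\calN^\Sigma)^*=\min\{\calN^*,\mu\}$.

The Dieudonn\'e module of $G:=H[\Sigma]$ is $M/IM$, and so $S=R+IP$. The lattice $(IP)_\lambda$ consists of the vectors whose coordinates, in any basis of $P_\lambda$, have valuation at least $\mu(\lambda)$. Apply Fact \ref{F} (a) to $R_\lambda\subseteq P_\lambda$. With the elements $u_i\in O_\lambda$ that it provides, we have
$$\calN_H^*(\lambda)=\sum_iv_\lambda(u_i)\qquad\text{and}\qquad\ell_G(\lambda)=\sum_i\min\{v_\lambda(u_i),\mu(\lambda)\}.$$
Therefore $(\calN_H^\Sigma)^*=\min\{\calN_H^*,\mu\}=\min\{\ell_G,\mu\}$. By Lemma \ref{Lcompare}, the last function depends only on $G$. This proves the first assertion of (a).

For a subset $Z$ of $T(\calN_0)$ put
$$\Psi_Z:=F^c+V^d+\sum_{(i,j)\in Z}F^iV^j\qquad\text{and}\qquad M_Z:=D/D\Psi_Z.$$
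The classes of $F^{c-1},\ldots,F,1,V,\ldots,V^d$ generate $M_Z$ over $W$. They are independent, because the extreme exponents of $F$ in a non-zero multiple of $\Psi_Z$ differ by at least $r$. The Newton polygon of $M_Z$ is that of the polynomial $F^d\Psi_Z$, cf.\ \cite[Ch.~IV, Lem.~2, pp.~82--84]{De}. It is thus the lower convex hull of $(0,0)$, $(r,d)$, and the points attached to $Z$. In particular, $M_Z$ has codimension $c$ and dimension $d$.

Given $\calN$, let $Z$ correspond to its interior breakpoints and let $Z':=Z\cup(\Sigma\cap T(\calN))$. Then $M_Z$ and $M_{Z'}$ have Newton polygons $\calN$ and $\calN^\Sigma$. As $\Psi_{Z'}-\Psi_Z\in I$, we have $M_Z/IM_Z\cong M_{Z'}/IM_{Z'}$. So an isogeny invariant that depends only on $H[\Sigma]$ takes the same value at $\calN$ and at $\calN^\Sigma$. This completes the proof of (a).

By (a), the implication in (b) holds if and only if $\calN^\Sigma=\calN$ for all $\calN$. As every $\calN$ lies on or below $\calN_0$, this is equivalent to $\Sigma\cap T(\calN_0)=\emptyset$. \qed

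\medskip
We prove Theorem \ref{T4} first for $a_H\le1$.

\begin{prop}\label{Pa1}
If $a_H\le1$, then $M/M^\flat$ has length $\kappa(\calN_H)$ and $o_H=o(\calN_H)$.
\end{prop}

\begin{proof}
The summands $\pi_0M$ and $\pi_1M$ lie in $M^\flat$. By Nakayama's lemma, the local-local summand of $M$ is $Dz$ for some $z\in M$. So $M=Dz+M^\flat$, and Lemma \ref{Lw} (a) gives $P_\lambda=R_\lambda+O_\lambda(1\otimes z)$. By \eqref{index}, it follows that
$$\calN_H^*(\lambda)=\max\{0,-\min_iv_\lambda(w_{i,\lambda}(z))\}.$$
For $u\in D$ we have $1\otimes uz\equiv u\otimes z$ modulo $R$. Therefore $uz\in M^\flat$ if and only if $v_\lambda(u)\ge\calN_H^*(\lambda)$ for all $\lambda\in\Lambda$. These $u$ form the $W$-span $J$ of the monomials $F^iV^j$ with $(i,j)\notin T(\calN_H)$. Hence $M/M^\flat\cong D/J$ has length $\kappa(\calN_H)$.

We have $M^\flat=\bigoplus_\alpha\pi_\alpha M^\flat$. Let $U_\alpha$ be the image of $\pi_\alpha M^\flat$ in $M/pM$. We claim that $\dim_kU_\alpha=\epsilon_\alpha$ for each slope $\alpha$. This is clear if $\alpha\in\{0,1\}$. If $0<\alpha<1$, then the conditions with $n=\pm1$ in the definition of $M^\flat$ show that $U_\alpha$ lies in $(\phi M\cap\vartheta M)/pM$. This space has dimension $a_H\le 1$. To see that $U_\alpha\ne0$, take a non-zero $y\in\pi_\alpha M$ and an integer $n$ that minimizes $v(\phi^ny)-n\alpha$. Then $p^{-v(\phi^ny)}\phi^ny$ lies in $\pi_\alpha M^\flat$ but not in $pM$. This proves the claim.

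Let $\chi:M^\flat\to\bigoplus_\alpha U_\alpha$ be the surjection with components $\pi_\alpha$ modulo $p$. For each slope $\beta$, the Dieudonn\'e submodule $\chi^{-1}(U_\beta)$ satisfies the conditions of Theorem \ref{T2} (b). Its colength in $M$ is $\kappa(\calN_H)+\sum_{\alpha\ne\beta}\epsilon_\alpha$. Thus $o_H\le o(\calN_H)$.

Conversely, let $N$ satisfy these conditions, and let $\iota:N\to M/pM$ be the natural map. Each $\pi_{<\lambda}$ induces on $N$ either $0$ or $\iota$ modulo $p$. By \eqref{proj}, each component of $\chi$ restricts on $N$ to $0$ or $\pm\iota$. So $\chi(N)$ embeds into a single $U_\beta$, and the colength of $N$ in $M$ is at least $o(\calN_H)$.
\end{proof}

\subsection*{End of the proof of Theorem \ref{T4}}
As in \cite{NV} and \cite{LNV}, we pass to arbitrary $a$-numbers by specialization. Let $k'$ be an algebraic closure of $k((t))$ and let $A$ be the integral closure of $k[[t]]$ in $k'$. It is a perfect valuation ring with residue field $k$. By a theorem of Oort (see \cite{Oo1} and \cite[Prop.~2.5]{NV}), $H$ is the special fibre of a $p$-divisible group $\calH$ over $k[[t]]$ that has constant Newton polygon and satisfies $a_{\calH_{k'}}\le1$. By Proposition \ref{Pa1}, some subgroup scheme of $\calH_{k'}$ of order $p^{o(\calN_H)}$ satisfies the conditions of Theorem \ref{T2} (b). Its schematic closure $\calG$ in $\calH_A$ is a finite locally free subgroup scheme.

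Let $\calM'\subseteq\calM$ be the Dieudonn\'e modules of $\calH_A/\calG$ and $\calH_A$. They are finite free $W(A)$-modules, and their formation commutes with base change to $k'$ and to $k$. By \cite[Cor.~3.2]{OZ}, the group $\calH_A$ is isogenous to a constant one. Hence the projectors $\pi_\alpha$ are defined on $\calM[\frac1p]$, compatibly with these base changes.

The conditions of Theorem \ref{T2} (b) for $\calG_{k'}$ say that certain elements of $\calM[\frac1p]$ lie in $\calM\otimes_{W(A)}W(k')$. With $y$ running through a basis of $\calM'$, these elements are the $p^{-\lceil n\alpha\rceil}\phi^n\pi_\alpha y$ and, for each $\lambda$, either the $p^{-1}\pi_{<\lambda}y$ or the $p^{-1}\pi_{>\lambda}y$. As $A$ is perfect, we have $W(A)[\frac1p]\cap W(k')=W(A)$. So these elements lie in $\calM$, and the same conditions hold for $\calG_k\subset H$. Therefore $o_H\le o(\calN_H)$.

Finally, let $\calN\ne\calN_0$. The number $\sum_\alpha\epsilon_\alpha-\max_\alpha\epsilon_\alpha$ is less than the number of simple factors of the isocrystal with polygon $\calN$. So it is at most the number of lattice points on $\calN$ other than the two endpoints. These points lie strictly below $\calN_0$ and are not counted by $\kappa(\calN)$. Hence $o(\calN)\le\kappa(\calN_0)=o(\calN_0)$. By Proposition \ref{Pa1}, this value is attained by the group with Dieudonn\'e module $D/D(F^c+V^d)$. Formula \eqref{count} completes the proof. \qed

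\end{document}
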